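\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\git}{/\!\!/}
\newcommand{\red}{/\!\!/\!\!/}
\newcommand{\Xpr}{X_{\mathrm{pr}}}
\newcommand{\sll}{\mathfrak{sl}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
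\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[UFD and Symplectic Resolutions]{Rings of Invariants: UFD and the Conjecture of Kaledin, Lehn and Sorger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a representation of a complex reductive group $G$. It has two natural quotients, the variety $V\git G$ and the symplectic reduction $T^*V\red G$. Kaledin, Lehn and Sorger conjectured that, for $G$ semisimple, the second can have a symplectic resolution only if the first is smooth. We prove this whenever the general orbit in $V$ is closed. More generally, we prove it whenever the cotangent bundle of a dense open subset of $V\git G$ is dense in a component of the reduction. Without such a hypothesis the conjecture is false, and we give a counterexample for $\SL_2\times\SL_3$. Finally, we treat arbitrary reductive groups acting on smooth affine varieties, where the correct conclusion is that the quotient has a small resolution.
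\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex reductive group and let $V$ be a finite dimensional representation of $G$. The action on $T^*V=V\oplus V^*$ has a moment map $\mu:T^*V\to\mathfrak g^*$, and the \emph{symplectic reduction} is the variety
\[
T^*V\red G:=\mu^{-1}(0)\git G,
\]
taken with its reduced structure. It is a Poisson variety and may have several irreducible components. A \emph{symplectic resolution} of a component is a projective birational Poisson morphism onto it from a smooth symplectic variety. Such resolutions are rare, and one would like to detect obstructions to them in the much simpler ring $\C[V]^G$.

For finite groups this was achieved by Kaledin \cite{Kal03}; see also Verbitsky \cite{Ver}.

\begin{thmm}[Kaledin]
Let $G\subseteq\GL(V)$ be finite. If $(V\oplus V^*)/G$ has a symplectic resolution, then $G$ is generated by complex reflections. Equivalently, $V/G$ is smooth.
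\end{thmm}

The following analogue was recorded by Becker \cite{Bec}. We state it for semisimple groups, as in \cite[Conjecture 1.5]{FL}.

\begin{conj}[Kaledin--Lehn--Sorger]
Let $G$ be semisimple. If every irreducible component of $T^*V\red G$ has a symplectic resolution, then $V\git G$ is smooth.
\end{conj}

Becker \cite{Bec} and Terpereau \cite{Ter} studied families of representations of classical groups. The general results known to us concern \emph{$2$-large} actions. For these, the general orbit is closed, the general stabilizer is finite, and the non-principal orbits occupy a set of codimension at least two. Building on work of Herbig, Schwarz and Seaton \cite{HSS}, Bellamy and Schedler \cite{BS} proved results which imply the conjecture in this case, and Fu and Liu \cite{FL} recently obtained a non-linear version for $2$-large actions. In that range the reduction has terminal singularities. This fails for general representations, so a different approach is needed.

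Our starting point is the principle on which Paquette, Prasad and Wehlau \cite{PPW} base their study of semi-invariant rings, and which goes back to Sato and Kimura \cite{SK}: in a factorial variety, every invariant hypersurface is cut out by a semi-invariant. For a semisimple group it shows that $V\git G$ has no interesting divisor classes. We apply it to the divisor class which a symplectic resolution induces on $V\git G$.

The cotangent bundle of a small enough open subset of $V\git G$ embeds in $T^*V\red G$. We call its closure the \emph{principal part} $\Xpr$ of the reduction (Definition~\ref{principal}). Our first main result is the following.

\begin{thmx}\label{ThmA}
Let $G$ be a reductive group with only finitely many characters, for instance a semisimple or a finite group. If $\Xpr$ has a symplectic resolution, then $\C[V]^G$ is a polynomial ring. In particular, the Kaledin--Lehn--Sorger conjecture holds in each of the following cases:
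\begin{enumerate}
\item the general $G$-orbit in $V$ is closed;
\item $\mu^{-1}(0)$ is irreducible;
\item $\dim T^*V\red G=2\dim V\git G$.
\end{enumerate}
\end{thmx}

To prove it, we deform the resolution $M$ in the direction of an ample line bundle $L$. The general fibre $M'$ of the deformation is smooth and affine, and it maps to $V\git G$. Outside a subset of codimension two, this map has a section as soon as $c_1(L)$ vanishes there. The principle above gives this vanishing. As $M'$ is affine, the section extends, and $V\git G$ becomes a retract of a smooth variety.

The deformation is Kaledin's twistor deformation, and the affineness of its general fibre is also due to him \cite{Kal06}. The use of $\C^*$-actions to algebraize such deformations comes from Ginzburg--Kaledin \cite{GK} and Namikawa \cite{Nam}. We include proofs, because we need an action with a large fixed locus. The study of this fixed locus in the resolution goes back to \cite{Kal03}. The step we add is the retraction.

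In general $\Xpr$ need not be a component of the reduction, and then the conjecture can fail.

\begin{thmx}\label{ThmB}
Let $G=\SL_2\times\SL_3$ and $V=\sll_2^{\oplus g}\oplus\Hom(\C^2,\C^3)$ with $g\geq3$. Then $T^*V\red G$ is irreducible and has a symplectic resolution, but $V\git G$ is singular.
\end{thmx}

Finally, we drop all assumptions on characters and on factoriality. A resolution is called \emph{small} if it contracts no divisor.

\begin{thmx}\label{ThmC}
Let a reductive group $G$ act on a smooth irreducible affine variety $W$. If the principal part of $T^*W\red G$ has a symplectic resolution, then $W\git G$ has a small projective resolution.
\end{thmx}

Already for $G=\C^*$, the quotient in Theorem~\ref{ThmC} need not be smooth.

\section{Preliminaries}

Here we fix notation and collect the standard results that we use. All varieties are complex and reduced. Reductive groups may be disconnected. For background in invariant theory, see \cite{PV}.

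Let $G$ be a reductive group acting on a smooth irreducible affine variety $W$, and let
\[
\pi:W\longrightarrow Y:=W\git G=\Spec\C[W]^G
\]
be the quotient. The variety $Y$ is normal and $\pi$ is surjective. If $Z\subseteq W$ is closed and $G$-stable, then $\pi(Z)$ is closed and equals $Z\git G$. The last statement holds for singular affine $G$-varieties as well.

The variety $\mu^{-1}(0)\subseteq T^*W$ consists of the covectors that vanish on the tangent space to the orbit of their base point. We put $T^*W\red G=\mu^{-1}(0)\git G$. The group $T=\C^*$ acts on it by scaling covectors. A function or a form $f$ has \emph{weight} $k$ if $\lambda^*f=\lambda^kf$ for all $\lambda\in T$. Regular functions on $T^*W\red G$ have non-negative weights, and those of weight zero form the ring $\C[Y]$.

Choose a smooth, affine, dense open subset $U\subseteq Y$ over which $\pi$ is smooth. Then $\pi^*T^*U$ is a closed $G$-stable subvariety of the part of $\mu^{-1}(0)$ lying over $U$, and its quotient by $G$ is $T^*U$. So $T^*U$ is a locally closed subvariety of $T^*W\red G$.

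\begin{defn}\label{principal}
The \emph{principal part} $\Xpr$ is the closure of $T^*U$ in $T^*W\red G$. A \emph{symplectic resolution} of $\Xpr$ is a projective birational morphism $M\to\Xpr$, with $M$ smooth, such that the canonical $2$-form of $T^*U$ extends to a symplectic form on $M$.
\end{defn}

The principal part does not depend on $U$. When it is a component of the reduction, this notion of resolution agrees with the one in the introduction. Indeed, $\C[T^*U]$ is generated by functions and vector fields on $U$. These lift to invariant functions and invariant vector fields on $\pi^{-1}(U)$, compatibly with brackets. Hence the Poisson structure of the reduction restricts to the canonical one on $T^*U$.

We use the following three facts.

\begin{enumerate}
\item[(F1)] Let $M\to X$ be projective and birational, with $X$ affine, and with $M$ smooth with trivial canonical bundle. If $L$ is ample on $M$, then $H^i(M,L^m)=0$ for all $i>0$ and $m\geq0$. This is a case of relative Kawamata--Viehweg vanishing; see \cite{KM}.
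\item[(F2)] Let $T$ act on a smooth quasi-projective variety, and let $F$ be a component of the fixed locus. Then $F$ is smooth, and the set $F^+$ of points $x$ with $\lim_{\lambda\to0}\lambda x\in F$ is locally closed. Locally over $F$, it is equivariantly isomorphic to the product of $F$ and the positive weight part of the tangent space at a point of $F$ \cite{BB}.
\item[(F3)] A retract of a smooth variety is smooth. That is, if $Z'$ is smooth and $\sigma:Z\to Z'$, $r:Z'\to Z$ satisfy $r\sigma=\mathrm{id}$, then $Z$ is smooth. This is immediate from the infinitesimal lifting criterion.
\end{enumerate}

For a line bundle $L$ with transition functions $g_{ij}$, we write $c_1(L)\in H^1(\Omega^1)$ for the class of the cocycle $d\log g_{ij}$. We use the same notation for relative differentials.

\section{Symplectic resolutions and UFD}

We begin with the consequences of unique factorization that we need. The argument is the one used in \cite[Sections 3 and 6]{PPW}.

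\begin{prop}\label{ufd}
Assume that $\C[W]$ is a UFD whose units are constant, and that $G$ has finitely many characters. Then:
\begin{enumerate}
\item the class group $\Cl(Y)$ is a torsion group;
\item $\C(W)^G=\C(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be the order of the character group. Suppose that the divisor of $0\neq h\in\C[W]$ is $G$-stable. Then $g\cdot h$ is an associate of $h$ for every $g\in G$. Thus $h$ is a semi-invariant, and $h^N$ is an invariant.

(1) Let $D\subseteq Y$ be a prime divisor, and choose $0\ne a\in\C[Y]$ vanishing on $D$. The zero set of $a$ in $W$ maps onto its zero set in $Y$, and $D$ is a component of the latter. So there is a prime divisor $\Delta\subseteq W$ whose image is a dense subset of $D$. The hypersurface $G\Delta$ has a reduced equation $h$, and the zero set of $h^N$ in $Y$ is $\pi(G\Delta)=D$. Hence a positive multiple of $D$ is principal.

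(2) Write an invariant rational function as $\varphi=p/q$, with $p$ and $q$ coprime. The divisor of $q$ is the polar divisor of $\varphi$, so it is $G$-stable. Therefore $q^N$ and $\varphi q^N$ both lie in $\C[W]^G$.
\end{proof}

We will return to this proposition in Subsection~\ref{main}. Until then, we work in the following setting.

\begin{enumerate}
\item[$(\ast)$] $X$ is a normal irreducible affine $T$-variety of dimension $2n$, with $\C[X]=\bigoplus_{k\geq0}\C[X]_k$. The variety $Y=\Spec\C[X]_0$ has dimension $n$. The morphism $\rho:M\to X$ is projective and birational, $M$ is smooth, and $\omega$ is a symplectic form on $M$ which has weight one as a rational form on $X$.
\end{enumerate}

In this setting $Y$ is normal, and it is identified with the fixed locus $X^T$.

\begin{lem}\label{setting}
If $\Xpr$ has a symplectic resolution $M$, then $(\ast)$ holds for the normalization $X$ of $\Xpr$, with $Y=W\git G$.
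\end{lem}

\begin{proof}
The resolution factors through $X$, and the canonical form of $T^*U$ has weight one. Since $\C[X]\subseteq\C[T^*U]$, the weights are non-negative and $\C[X]_0\subseteq\C[U]$. The ring $\C[X]_0$ is integral over $\C[\Xpr]_0=\C[W]^G$, which is normal. So the two rings are equal.
\end{proof}

\begin{lem}\label{lift}
The action of $T$ lifts to $M$. There is a $T$-linearized ample line bundle $L$ on $M$ such that $\bigoplus_{m\geq0}H^0(M,L^m)$ is generated in degree one over $\C[X]$.
\end{lem}

\begin{proof}
Choose an ample divisor $D$ on $M$ whose section ring is generated in degree one. Let $Z\to X$ be a $T$-equivariant resolution, and let $p:Z'\to Z$ and $q:Z'\to M$ be a common resolution. The form $\omega^n$ is regular on $Z'$, hence on $Z$. As $Z$ is smooth, this form vanishes along every $p$-exceptional divisor. It vanishes nowhere on $M$, so every prime divisor of $M$ also appears on $Z$.

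Put $D_Z=p_*q^*D$. It follows that $H^0(Z,mD_Z)=H^0(M,mD)$ inside $\C(X)$ for all $m\geq0$. Every line bundle on a normal $T$-variety can be linearized \cite{KKLV}. Hence $T$ acts rationally on the section ring of $D$, extending its action on $\C[X]$. Taking $\Proj$ gives the actions on $M$ and on $L=\cO(D)$.
\end{proof}

We fix such a line bundle $L$.

\subsection{The Deformation}
In this subsection we construct an equivariant version of the twistor deformation of \cite{Kal06}. Let $\A^1=\Spec\C[t]$, where $t$ has weight one.

\begin{prop}\label{deformation}
There exist a finitely generated graded $\C[t]$-algebra $A=\bigoplus_{k\geq0}A_k$ with $A_0=\C[Y]$, an irreducible $T$-variety $\cM$, and an equivariant projective morphism $\cM\to\Spec A$, with the following properties.
\begin{enumerate}
\item The map $t:\cM\to\A^1$ is smooth, and over $t=0$ the morphism $\cM\to\Spec A$ is $\rho$. For every $x\in\cM$, the limit $\lim_{\lambda\to0}\lambda x$ exists and lies in $M$.
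\item $L$ extends to an ample line bundle $\cL$ on $\cM$, and $\omega$ extends to a section $\widetilde\omega$ of $\Omega^2_{\cM/\A^1}$.
\item Contraction with $\omega$ takes the Kodaira--Spencer class in $H^1(M,T_M)$ to $\pm c_1(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the formal deformation.} Choose finitely many weight vectors $s_i$ generating the $\C[X]$-module $H^0(M,L)$. The sets $U_i=\{s_i\neq0\}$ form a $T$-stable affine cover of $M$. Put $g_{ij}=s_j/s_i$. The forms $d\log g_{ij}$ have weight zero.

For a closed $1$-form $\alpha$, let $\xi_\alpha$ be the vector field with $\iota_{\xi_\alpha}\omega=\alpha$. It preserves $\omega$, and its weight as a derivation is one less than the weight of $\alpha$. For an intersection $U'$ of members of the cover, let
\[
\cH(U')=\{\xi_{dh}\mid h\in\cO(U')\}\cong\cO(U')/\C.
\]
If $\alpha$ and $\beta$ are closed, then $[\xi_\alpha,\xi_\beta]$ lies in $\cH$. All intersections of the $U_i$ are non-empty, so the \v{C}ech complex of constants has no higher cohomology. Together with (F1), this gives $\check H^2(\cH)=0$.

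We look for automorphisms
\[
\theta_{ij}=\exp\Big(\sum_{k\geq1}t^k\xi^{(k)}_{ij}\Big)
\]
of $\cO(U_i\cap U_j)[[t]]$ which satisfy $\theta_{ij}\theta_{jl}=\theta_{il}$. We require that $\xi^{(1)}_{ij}=\xi_{d\log g_{ij}}$, and that $\xi^{(k)}_{ij}$ be a section of $\cH$ of weight $-k$ for $k\geq2$.

The cocycle condition holds modulo $t^2$. Let $k\geq2$, and suppose that the terms of order less than $k$ have been chosen so that it holds modulo $t^k$. With the higher terms set to zero, write
\[
\theta_{ij}\theta_{jl}\theta_{il}^{-1}\equiv1+t^k\eta_{ijl}\pmod{t^{k+1}}.
\]
By the Baker--Campbell--Hausdorff formula, $\eta_{ijl}$ is a linear combination of iterated brackets of the chosen fields. So it is a section of $\cH$ of weight $-k$. Associativity shows that $\eta$ is a \v{C}ech cocycle. It is therefore the coboundary of a cochain of weight $-k$, and we take $\xi^{(k)}$ to be the negative of that cochain. This completes the induction.

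The $\theta_{ij}$ preserve weights and preserve $\omega$. Gluing with them gives compatible $T$-schemes $M_k$, smooth over $\C[t]/(t^{k+1})$, with $M_0=M$. Each carries a relative $2$-form $\omega_k$ of weight one extending $\omega$. The Kodaira--Spencer class is represented, up to sign, by $\xi^{(1)}$, which gives (3).

The functions $g_{ij}$ lift order by order to a cocycle of units of the same weights, because the obstructions lie in the weight spaces of $H^2(M,\cO)=0$. This gives compatible $T$-linearized extensions $L_k$ of $L$.

\emph{Step 2: algebraization.} Subscripts $w$ denote weight spaces. By (F1), the restriction map
\[
H^0(M_k,L_k^m)_w\longrightarrow H^0(M_{k-1},L_{k-1}^m)_w
\]
is surjective with kernel $H^0(M,L^m)_{w-k}$. The weights of the finitely generated $\C[X]$-module $H^0(M,L^m)$ are bounded below. So for fixed $m\geq0$ and $w$, these spaces stabilize as $k$ grows. Let $B_{m,w}$ be the stable value, and put $B=\bigoplus_{m,w}B_{m,w}$. This is a bigraded $\C[t]$-algebra in which $t$ is not a zero divisor, and
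\[
B/t^{k+1}B=\bigoplus_{m\geq0}H^0(M_k,L_k^m).
\]
For each $m$, the weights occurring in $B$ are bounded below. By induction on the weight, $B$ is generated by $t$ and by lifts of bihomogeneous generators of $B/tB$. In particular, it is generated by finitely many elements with $m\leq1$.

Let $A=\bigoplus_wB_{0,w}$. Let $\cM=\Proj B$ with respect to the grading by $m$, and let $\cL=\cO(1)$. Then $A$ has non-negative weights and $A_0=\C[Y]$. The scheme $\cM$ is flat over $\A^1$, and its reduction modulo $t^{k+1}$ is $M_k$.

Limits as $\lambda\to0$ exist in $\Spec A$, hence in $\cM$ by properness, and $t$ vanishes at them. Thus every non-empty closed $T$-stable subset of $\cM$ meets $M$. Applying this to the non-smooth locus of $t$ shows that $t$ is smooth. Applying it to the connected components then shows that $\cM$ is irreducible.

Finally, the obstruction to lifting $\omega_k$ to $\cM$ lies in $H^1(\cM,\Omega^2_{\cM/\A^1})_{-k}$. This space is zero for large $k$, because the cohomology group is a finitely generated graded $A$-module.
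\end{proof}

\subsection{The General Fibre and its Sections}
Let $M'=t^{-1}(1)\subseteq\cM$. The action identifies $M'\times T$ with $\cM\setminus M$, so $M'$ is smooth and irreducible. The inclusion $A_0\subseteq A$ gives a $T$-invariant morphism
\[
r:\cM\longrightarrow Y.
\]
We now show that $M'$ is affine, and we construct local sections of $r:M'\to Y$.

\begin{prop}\label{affine}
The variety $M'$ is affine.
\end{prop}

\begin{proof}
Let $\kappa\in H^1(\cM,T_{\cM/\A^1})$ be the class of the extension
\[
0\longrightarrow T_{\cM/\A^1}\longrightarrow T_\cM\xrightarrow{\ dt\ }\cO_\cM\longrightarrow0.
\]
The vector field generating the action of $T$ maps to $t$, so $t\kappa=0$. Let $\gamma\in H^1(\cM,\Omega^1_{\cM/\A^1})$ be the contraction of $\kappa$ with $\widetilde\omega$. Then $t\gamma=0$. After a change of sign if necessary, Proposition~\ref{deformation}(3) shows that $\gamma$ and $c_1(\cL)$ have the same restriction to $M$. Hence
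\begin{equation}\label{divisible}
c_1(\cL)=\gamma+t\beta\qquad\text{for some }\beta\in H^1(\cM,\Omega^1_{\cM/\A^1}).
\end{equation}

As $M'$ is projective over an affine variety, it suffices to show that it contains no complete irreducible curve. Suppose that $C$ is one. It maps to a point $x\in\Spec A$, and $\lambda\mapsto\lambda x$ extends to a section of $\Spec A\to\A^1$. Therefore the closure of $T\cdot C$ in $\cM$ is a surface which is projective over $\A^1$. Let $S$ be a resolution of this surface.

Wedging with $dt$ maps $\Omega^1_{S/\A^1}$ to the relative dualizing sheaf $K_{S/\A^1}$, and this is the usual identification along the smooth fibres. Pulling back to $S$ and applying the trace of relative duality gives a $\C[t]$-linear map
\[
\Tr:H^1(\cM,\Omega^1_{\cM/\A^1})\longrightarrow H^1(S,K_{S/\A^1})\longrightarrow\C[t].
\]
With the usual normalization, the value of $\Tr c_1(\cL)$ at a general point is the degree of $\cL$ on the corresponding fibre of $S$. So $\Tr c_1(\cL)$ is a non-zero constant. On the other hand $\Tr\gamma=0$, because $t\gamma=0$. Now \eqref{divisible} shows that a non-zero constant is divisible by $t$ in $\C[t]$, a contradiction.
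\end{proof}

The finitely many sets $F^+$ of (F2) cover $\cM$, so one of them is open. From now on, $F\subseteq M$ denotes the corresponding component of the fixed locus.

\begin{lem}\label{fixed}
The subvariety $F\subseteq M$ is Lagrangian, and $T$ acts on the normal bundle $N_{F/\cM}$ with weight one. The map $r|_F:F\to Y$ is projective and birational.
\end{lem}

\begin{proof}
Let $x\in F$. Since $F^+$ is open, all weights of $T_x\cM$ are non-negative. The form $\omega$ pairs the weight $a$ subspace of $T_xM$ perfectly with the weight $1-a$ subspace. So only the weights $0$ and $1$ occur in $T_xM$, and both weight spaces are Lagrangian. The quotient $T_x\cM/T_xM$ also has weight one. This proves the first sentence, and shows that $\dim F=n$.

The map $r|_F$ is the restriction of $\rho$ to $F\to X^T=Y$, so it is projective. On the dense open subset $F^+\cap M$ of $M$, the dominant map $r$ factors through the limit map to $F$. We obtain inclusions $\C(Y)\subseteq\C(F)\subseteq\C(X)$. The first is algebraic, since $\dim Y=n$.

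It remains to see that $\C(Y)$ is algebraically closed in $\C(X)$. Let $\varphi\in\C(X)$ be algebraic over $\C(Y)$. After multiplying by a non-zero element of $\C[Y]$, we may assume that $\varphi$ is integral over $\C[Y]$. Then $\varphi\in\C[X]$, as $X$ is normal. Its $T$-translates are roots of a single polynomial and $T$ is connected, so $\varphi\in\C[X]_0=\C[Y]$.
\end{proof}

Since $Y$ is normal, $F\to Y$ is an isomorphism over an open subset $Y^\circ$ whose complement has codimension at least two. We regard $Y^\circ$ as an open subset of both $Y$ and $F$. In particular, $L$ restricts to a line bundle on $Y^\circ$.

\begin{prop}\label{section}
Let $U^\circ\subseteq Y^\circ$ be an open subset on which some positive power of $L$ is trivial. Then there is a morphism $\sigma:U^\circ\to M'$ with $r\sigma=\mathrm{id}$.
\end{prop}

\begin{proof}
By (F2) and Lemma~\ref{fixed}, $F^+$ is locally the product of $F$ and a vector space on which $T$ acts by scalar multiplication. The transition maps commute with scalars, so they are linear. Thus $F^+$ is the total space of $N_{F/\cM}$. The function $t$ has weight one, so it is linear on the fibres. It is the last map in the exact sequence
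\begin{equation}\label{normal}
0\longrightarrow N_{F/M}\longrightarrow N_{F/\cM}\xrightarrow{\ dt\ }\cO_F\longrightarrow0.
\end{equation}

The class of \eqref{normal} is the image of the Kodaira--Spencer class under the natural map $H^1(M,T_M)\to H^1(F,N_{F/M})$. As $F$ is Lagrangian, $\xi\mapsto(\iota_\xi\omega)|_F$ identifies $N_{F/M}$ with $\Omega^1_F$. By Proposition~\ref{deformation}(3), the class of \eqref{normal} becomes $\pm c_1(L|_F)$.

This class vanishes on $U^\circ$, because $c_1(L^m)=m\,c_1(L)$. So \eqref{normal} splits over $U^\circ$. A splitting is a section $\sigma:U^\circ\to F^+$ of the limit map with $t\circ\sigma=1$. It takes values in $M'$, and $r\sigma=\mathrm{id}$ because $r$ is $T$-invariant.
\end{proof}

\subsection{Main Result}\label{main}
We can now combine the two previous propositions with unique factorization.

\begin{thm}\label{mainthm}
Assume that $\C[W]$ is a UFD whose units are constant, and that $G$ has finitely many characters. If the principal part of $T^*W\red G$ has a symplectic resolution, then $W\git G$ is smooth.
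\end{thm}

\begin{proof}
By Lemma~\ref{setting}, we are in the setting $(\ast)$ with $Y=W\git G$. By Proposition~\ref{ufd}, the group $\Cl(Y^\circ)=\Cl(Y)$ is torsion. Hence a positive power of $L$ is trivial on $Y^\circ$, and Proposition~\ref{section} gives a section $\sigma:Y^\circ\to M'$ of $r$.

By Proposition~\ref{affine}, $M'$ is affine. Since $\cO(Y^\circ)=\C[Y]$, the map $\sigma$ extends to $Y$, and the identity $r\sigma=\mathrm{id}$ still holds. So $Y$ is a retract of the smooth variety $M'$, and (F3) applies.
\end{proof}

\section{Examples}

Theorem~\ref{mainthm} requires a resolution of the principal part. Our first example shows that a resolution of the whole reduction is not a substitute. It proves Theorem~\ref{ThmB}.

\subsection{Example 1}
Let $G=\SL_2\times\SL_3$ and $V=\sll_2^{\oplus g}\oplus\Hom(\C^2,\C^3)$, with $g\geq3$.

\begin{lem}\label{singular}
The variety $V\git G$ is singular.
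\end{lem}

\begin{proof}
The group $\SL_3$ has a dense orbit in $\Hom(\C^2,\C^3)$. So $V\git G=\sll_2^{\oplus g}\git\SL_2$, which has dimension $3g-3$. There are no linear invariants. Hence the invariants $\tr(A_iA_j)$ for $i\leq j$, together with $\tr(A_1A_2A_3)$, are linearly independent in the cotangent space at the origin. Their number is $g(g+1)/2+1>3g-3$.
\end{proof}

Write a point of $T^*V$ as $(A,B,v,\xi)$, where $A,B\in\sll_2^{\oplus g}$, $v\in\Hom(\C^2,\C^3)$ and $\xi\in\Hom(\C^3,\C^2)$. Put
\[
c(A,B)=\sum_{i=1}^g[A_i,B_i],\qquad H=\{(A,B)\mid\det c(A,B)=0\}.
\]

\begin{lem}\label{hypersurface}
Forgetting $v$ and $\xi$ gives an isomorphism $T^*V\red G\cong H\git\SL_2$, and this variety is irreducible.
\end{lem}

\begin{proof}
The moment map equation for $\SL_3$ says that $v\xi$ is a scalar matrix. Its rank is at most two, so $v\xi=0$. Then $Z=\xi v$ satisfies $Z^2=0$, and the equation for $\SL_2$ becomes $c(A,B)=Z$.

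Every $2\times2$ matrix $Z$ of square zero arises in this way. Indeed, write $Z=ab$, with $a$ a column and $b$ a row such that $ba=0$, and take $v=e_1b$ and $\xi=ae_1^*$. By the first fundamental theorem, the $\SL_3$-invariants of $(v,\xi)$ are generated by the entries of $Z$. Therefore $\mu^{-1}(0)\git\SL_3$ is the graph of $c$ over $H$. This gives the isomorphism.

If the $A_i$ span a space of dimension at least two, then $B\mapsto c(A,B)$ maps onto $\sll_2$. In that case $\det c(A,B)$ is a quadratic form of rank three in $B$, hence is irreducible. So any non-trivial factorization of the polynomial $\det c$ has a factor depending only on $A$. This factor can vanish only where the $A_i$ span a space of dimension at most one. That locus has codimension $2g-2\geq2$, so the factor is constant. Thus $H$ is irreducible.
\end{proof}

\begin{prop}
The variety $T^*V\red G$ has a symplectic resolution.
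\end{prop}

\begin{proof}
We use Nakajima's construction \cite{Nak}. The group $\GL_2$ acts on $T^*(\sll_2^{\oplus g}\oplus\C^2)$ with moment map
\[
\nu(A,B,a,b)=c(A,B)+ab,
\]
where $a$ is a column and $b$ is a row. The invariants of the centre of $\GL_2$ are generated by the entries of $A$, $B$ and $ab$. Hence $\nu^{-1}(0)\git\GL_2=H\git\SL_2$ as reduced varieties.

Let $\nu^{-1}(0)^s$ be the open subset where $a$ generates $\C^2$ under the matrices $A_i$ and $B_i$. By King's criterion \cite{King}, it is the semistable locus for one of the characters $\det^{\pm1}$. The group $\GL_2$ acts freely on it. So $\nu^{-1}(0)^s/\GL_2$ is a smooth symplectic variety, and it is projective over $H\git\SL_2$.

Consider the points of $H$ where the matrices $A_i,B_i$ act irreducibly on $\C^2$ and $c(A,B)\neq0$. They exist, by the surjectivity noted in the previous proof. Their orbits are the fibres over a dense open subset of $H\git\SL_2$. At such a point, the equation $ab=-c(A,B)$ determines $(a,b)$ up to the centre, and $a$ generates $\C^2$. So our projective morphism is bijective over a dense open subset. Hence a connected component $M$ of $\nu^{-1}(0)^s/\GL_2$ maps birationally onto $H\git\SL_2\cong T^*V\red G$.

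Finally, the Poisson algebra $\C[T^*\sll_2^{\oplus g}]^{\SL_2}$ maps by Poisson homomorphisms to both $\C[T^*V\red G]$ and $\cO(M)$. The first map is surjective by Lemma~\ref{hypersurface}. Therefore $M\to T^*V\red G$ is a Poisson morphism.
\end{proof}

\begin{rmk}
Here the reduction has dimension $6g-4$, while its principal part has dimension $6g-6$. We also point out that the scheme-theoretic reduction is not reduced in this example, since $\tr(\xi v)$ is a non-zero nilpotent on it. As everywhere in this paper, it is the underlying variety that is resolved.
\end{rmk}

The next example shows that the hypothesis on characters cannot be removed from Theorem~\ref{mainthm}.

\subsection{Example 2}\label{conifold}
Let $G=\C^*$ act on $V=\C^4$ with weights $(1,1,-1,-1)$. Exchanging the last two coordinates with their duals identifies $T^*V\red G$ with the variety of $4\times4$ matrices of trace zero and rank at most one. This variety is irreducible of dimension six, so it equals its principal part. It has the symplectic resolution $T^*\mathbb P^3$. However, $V\git G$ is the singular quadric cone $x_1x_2=x_3x_4$. It has a small resolution, as Theorem~\ref{ThmC} predicts.

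\subsection{Example 3}
Let $G=\SO_3\times\SO_m$ with $m\geq5$, and let $V=(\C^3)^{\oplus3}\oplus(\C^3\otimes\C^m)$. The general stabilizer contains $\SO_{m-3}$, so $V$ is not $2$-large. The variety $(\C^3)^{\oplus3}\git\SO_3\cong\sll_2^{\oplus3}\git\SL_2$ is a retract of $V\git G$, and it is singular by Lemma~\ref{singular}. By (F3) and Theorem~\ref{mainthm}, $\Xpr$ has no symplectic resolution. Since $V$ is orthogonal, $\Xpr$ is a component of the reduction; see Proposition~\ref{component} and Remark~\ref{stable}.

\section{The Case of Linear Representations}

We now return to the conjecture. Let $V$ be a representation of a reductive group $G$ with finitely many characters. The ring $\C[V]$ is a UFD with constant units, so Theorem~\ref{mainthm} applies. It remains to recognize when the principal part is a component. Recall that $V$ is called \emph{stable} if its general orbit is closed.

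\begin{prop}\label{component}
The principal part is an irreducible component of $T^*V\red G$ in each of the following cases:
\begin{enumerate}
\item $V$ is stable;
\item $\mu^{-1}(0)$ is irreducible;
\item $\dim T^*V\red G=2\dim V\git G$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in\pi^{-1}(U)$ be a point whose orbit is open in its fibre. The tangent space to the orbit is then $\ker d\pi_x$. So $\mu^{-1}(0)$ and $\pi^*T^*U$ have the same fibre over $x$.

(1) After shrinking $U$, every fibre over $U$ is a single orbit. Then $T^*U$ is the whole preimage of $U$ in the reduction, so it is open.

(2) By Proposition~\ref{ufd}(2) and Rosenlicht's theorem \cite[Section 2.3]{PV}, the general orbit has codimension $\dim V\git G$. So the points $x$ above form a non-empty open subset of $V$. Hence $\pi^*T^*U$ is dense in $\mu^{-1}(0)$, and $\Xpr$ is the whole reduction.

(3) This holds because $\Xpr$ is irreducible of dimension $2\dim V\git G$.
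\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
If $\Xpr$ has a symplectic resolution, then $V\git G$ is smooth by Theorem~\ref{mainthm}. A finitely generated graded algebra with $\C$ in degree zero which is regular at its irrelevant ideal is a polynomial ring. The three special cases follow from Proposition~\ref{component}.
\end{proof}

\begin{rmk}\label{stable}
Every orthogonal representation is stable \cite{Luna}. A representation of a connected semisimple group is stable exactly when its general stabilizer is reductive \cite{Pop}. So for a connected semisimple group, the conjecture can fail only if the general stabilizer is not reductive.
\end{rmk}

\begin{rmk}
Take $G=\SL_\beta$ and $V=\mathrm{rep}_\beta(Q)$ for a quiver $Q$, as in \cite{PPW}. Theorem~\ref{ThmA} shows that if $\SI(Q,\beta)$ is not a polynomial ring, then the principal part of $T^*V\red\SL_\beta$ has no symplectic resolution.
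\end{rmk}

\section{The General Case}

So far, unique factorization has allowed us to trivialize a power of $L$ on all of $Y^\circ$. In general this is impossible, as Example~\ref{conifold} shows. We will instead trivialize it locally on a small modification of $Y$. The existence of this modification follows from known results.

\begin{prop}\label{small}
In the setting $(\ast)$, let $D$ be an effective Weil divisor on $Y$. Then the algebra $R(D)=\bigoplus_{m\geq0}H^0(Y,mD)$ is finitely generated. The variety $Y'=\Proj R(D)$ is normal, and the projective birational morphism $Y'\to Y$ contracts no divisor.
\end{prop}

\begin{proof}
The form $\omega^n$ trivializes both $K_X$ and $K_M$, so $X$ has canonical singularities. By \cite{BGLM}, the quotient of an affine variety of klt type by a reductive group is of klt type. So $(Y,\Gamma)$ is klt for some effective $\mathbb Q$-divisor $\Gamma$.

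By \cite[Corollary 1.4.3]{BCHM}, there is a small projective $\mathbb Q$-factorialization $\widehat Y\to Y$. Denote strict transforms by hats. For small rational $\varepsilon>0$, the pair $(\widehat Y,\widehat\Gamma+\varepsilon\widehat D)$ is klt. Its log canonical algebra over $Y$ is finitely generated by \cite[Theorem 1.2]{BCHM}. Since $K_{\widehat Y}+\widehat\Gamma$ is pulled back from $Y$, it follows that $R(D)$ is finitely generated. The remaining assertions hold for any Weil divisor with this property on a normal variety \cite[Lemma 6.2]{KM}.
\end{proof}

By Lemma~\ref{setting}, the next theorem contains Theorem~\ref{ThmC}.

\begin{thm}\label{general}
In the setting $(\ast)$, the variety $Y$ has a small projective resolution.
\end{thm}

\begin{proof}
Choose a Weil divisor $D$ on $Y$ with $\cO(D)|_{Y^\circ}\cong L|_{Y^\circ}$. As $Y$ is affine, we may take $D$ effective. Let $Y'$ be as in Proposition~\ref{small}. Since $D$ is Cartier on $Y^\circ$, we can regard $Y^\circ$ as an open subset of $Y'$, and its complement there has codimension at least two. We show that $Y'$ is smooth.

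Choose $m>0$ and a finite dimensional subspace $E\subseteq H^0(Y,mD)\subseteq\C(Y)$ which generates $R(mD)$ as a $\C[Y]$-algebra. Then $Y'$ is covered by the affine open subsets
\[
Y'_s=\Spec\C[Y][\,s'/s\mid s'\in E\,],\qquad0\neq s\in E.
\]
The map $r:M'\to Y$ is dominant by Proposition~\ref{section}, so we may view $E$ inside $\C(M')$. For $0\neq s\in E$, define an effective divisor on $M'$ by
\[
\Delta_s=\sum_P\Big(\ord_P(s)-\min_{0\neq s'\in E}\ord_P(s')\Big)P,
\]
where $P$ runs over the prime divisors of $M'$. It is Cartier, because $M'$ is smooth. We have $\dv(s'/s)=\Delta_{s'}-\Delta_s$. So the functions $s'/s$ are regular outside $\Delta_s$, and $r$ lifts to a morphism
\[
r_s:M'\setminus\Delta_s\longrightarrow Y'_s.
\]

On $U^\circ=Y'_s\cap Y^\circ$, the section $s$ trivializes $L^m$. Proposition~\ref{section} gives a section $\sigma:U^\circ\to M'$ of $r$. Since $Y'_s$ is normal and $M'$ is affine, it extends to $\sigma:Y'_s\to M'$.

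We claim that $\sigma$ avoids $\Delta_s$. All the functions $s'/s$ are regular on $r^{-1}(U^\circ)$, so $\Delta_s$ does not meet this open set. Thus $\sigma^{-1}(\Delta_s)$ is disjoint from $U^\circ$, and has codimension at least two in $Y'_s$. But it is locally defined by one equation. By Krull's principal ideal theorem, it is empty.

The composite $r_s\sigma$ is therefore defined on $Y'_s$. It is the identity on $U^\circ$, hence everywhere. So $Y'_s$ is a retract of the smooth variety $M'\setminus\Delta_s$, and it is smooth by (F3).
\end{proof}

\begin{rmk}
We record two consequences.
\begin{enumerate}
\item A small projective birational morphism from a normal variety onto a $\mathbb Q$-factorial one is an isomorphism. So in Theorem~\ref{ThmC}, the quotient $W\git G$ is smooth on every $\mathbb Q$-factorial open subset.
\item Theorem~\ref{general} does not involve $G$. Let $Y$ be any normal affine variety such that $\cO(T^*Y_{\mathrm{reg}})$ is finitely generated. If the spectrum of this ring has a symplectic resolution extending the canonical form, then $Y$ has a small projective resolution.
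\end{enumerate}
\end{rmk}

\begin{thebibliography}{BGLM24}

\bibitem[BB73]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Bec10]{Bec} T.~Becker, \emph{On the existence of symplectic resolutions of symplectic reductions}, Math. Z. 265 (2010).

\bibitem[BGLM24]{BGLM} L.~Braun, D.~Greb, K.~Langlois and J.~Moraga, \emph{Reductive quotients of klt singularities}, Invent. Math. 237 (2024).

\bibitem[BS19]{BS} G.~Bellamy and T.~Schedler, \emph{On symplectic resolutions and factoriality of Hamiltonian reductions}, Math. Ann. 375 (2019).

\bibitem[FL26]{FL} B.~Fu and J.~Liu, \emph{Hamiltonian reductions as affine closures of cotangent bundles}, arXiv:2601.03068.

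\bibitem[GK04]{GK} V.~Ginzburg and D.~Kaledin, \emph{Poisson deformations of symplectic quotient singularities}, Adv. Math. 186 (2004).

\bibitem[HSS20]{HSS} H.-C.~Herbig, G.~Schwarz and C.~Seaton, \emph{Symplectic quotients have symplectic singularities}, Compos. Math. 156 (2020).

\bibitem[Kal03]{Kal03} D.~Kaledin, \emph{On crepant resolutions of symplectic quotient singularities}, Selecta Math. 9 (2003).

\bibitem[Kal06]{Kal06} D.~Kaledin, \emph{On the coordinate ring of a projective Poisson scheme}, Math. Res. Lett. 13 (2006).

\bibitem[Kin94]{King} A.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[KKLV89]{KKLV} F.~Knop, H.~Kraft, D.~Luna and T.~Vust, \emph{Local properties of algebraic group actions}, in: Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

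\bibitem[Lun72]{Luna} D.~Luna, \emph{Sur les orbites ferm\'ees des groupes alg\'ebriques r\'eductifs}, Invent. Math. 16 (1972).

\bibitem[Nak98]{Nak} H.~Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. 91 (1998).

\bibitem[Nam08]{Nam} Y.~Namikawa, \emph{Flops and Poisson deformations of symplectic varieties}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem[Pop70]{Pop} V.~L.~Popov, \emph{Stability criteria for the action of a semisimple group on a factorial manifold}, Math. USSR-Izv. 4 (1970).

\bibitem[PPW23]{PPW} C.~Paquette, D.~Prasad and D.~Wehlau, \emph{Semi-invariant rings: UFD and codimension one orbits}, arXiv preprint, 2023.

\bibitem[PV94]{PV} V.~L.~Popov and E.~B.~Vinberg, \emph{Invariant theory}, in: Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem[SK77]{SK} M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977).

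\bibitem[Ter14]{Ter} R.~Terpereau, \emph{Invariant Hilbert schemes and desingularizations of symplectic reductions for classical groups}, Math. Z. 277 (2014).

\bibitem[Ver00]{Ver} M.~Verbitsky, \emph{Holomorphic symplectic geometry and orbifold singularities}, Asian J. Math. 4 (2000).

\end{thebibliography}

\end{document}
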